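\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\PoA}{\mathrm{PoA}}
\newcommand{\SPoA}{\mathrm{SPoA}}

\title{A short proof of the tight lower bound for\\
       online bounded space hypercube packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kohayakawa, Miyazawa and
Wakabayashi that every online bounded space algorithm for packing
$d$-dimensional hypercubes into unit bins has asymptotic performance
ratio $\Omega(d/\log d)$.  For each item size, we push a full grid of
items into a random corner of the bin, and we delete the items that
meet a larger one.  A single expectation shows that few items are
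lost.  This gives the bound $(1/2-o(1))\,d/\log d$, with no codes, set
systems or tail estimates.  The same packing yields those authors'
lower bounds for the prices of anarchy of the related game.  In an
appendix, we refine the construction to show that the optimal ratio is
$(1+o(1))\,d/\log d$.
\end{abstract}

\section{Introduction and main results}

In bin packing, the cost of keeping only a few bins open is well
understood in dimension one.  This note is about how that cost grows
with the dimension when the items are hypercubes.

An instance of the \emph{$d$-hypercube bin packing problem} is a
list~$L$ of $d$-dimensional hypercubes of side at most~$1$.  They are
to be placed in copies of the \emph{bin} $[0,1]^d$, parallel to the
axes and with disjoint interiors.  Let $\opt(L)$ be the least number of
bins that suffice.  An \emph{online} algorithm places each item for
good before it sees the next one.  It has \emph{bounded space} if, for
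some~$M$ independent of~$L$, it never has more than~$M$ bins open; a
bin that has been closed receives no further items.  Writing $\cA(L)$
for the number of bins that an algorithm~$\cA$ uses, its
\emph{asymptotic performance ratio} is
\[
  \limsup_{m\to\infty}\ \sup\{\cA(L)/m:\ \opt(L)=m\}.
\]
Let $\rho(d)$ be the infimum of this ratio over all online bounded
space algorithms.  Throughout, $\log$ is the natural logarithm.

Lee and Lee~\cite{LL} showed that $\rho(1)\approx1.691$.  Epstein and
van Stee~\cite{EvS} proved that $\rho(d)$ is $\Omega(\log d)$ and
$O(d/\log d)$, and conjectured that the lower bound gives the right
order.  Kohayakawa, Miyazawa and Wakabayashi~\cite{KMW17} disproved
this by showing that $\rho(d)=\Omega(d/\log d)$.  The journal
version~\cite{KMW21} states the bound as $d/(10\log d)$ for large~$d$,
and uses the same construction.  Our main purpose is to give a simpler
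proof of their theorem, in the following form.

\begin{theorem}\label{thm:main}
For every $d\ge2$,
\[
  \rho(d)\ \ge\ \Bigl(1-\frac1{4\log d}\Bigr)
  \Bigl\lfloor\frac d{2\log d}\Bigr\rfloor .
\]
In particular, $\rho(d)=\Omega(d/\log d)$.
\end{theorem}

As in~\cite{LL,EvS,KMW17}, the task is to fill one bin with items of
large total weight.  We take from~\cite{KMW17} the item sizes, the
observation that a smaller item fits into the slab left free by a grid
of larger ones, and the idea of varying that slab at random and
discarding the few items in conflict.  In~\cite{KMW17,KMW21}, a
Chernoff bound for the hypergeometric distribution first supplies sets
of coordinates with small pairwise intersections.  A second
probabilistic argument turns these sets into separated families of
gapped codes, and the codes are then translated into a packing.  What
is new here is to keep each grid in one piece, send it to a random
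corner, and average over the corners and the items at the same time.
The $d$ coordinates then become independent trials, and the three steps
are replaced by one use of the deletion method~\cite[Chapter~3]{AS}.

The packing also applies to the \emph{selfish $d$-hypercube bin packing
game}, studied for $d=1$ in~\cite{Bilo,EK} and for $d=2$
in~\cite{FFMW}.  Here each item is a player, who pays its own volume
divided by the occupied volume of its bin.  A packing is a \emph{Nash
equilibrium} if no item can pay less by changing bins.  It is a
\emph{strong Nash equilibrium} if no nonempty coalition can move so
that all of its members pay less.  The \emph{price of anarchy}
$\PoA(d)$ and the \emph{strong price of anarchy} $\SPoA(d)$ are defined
like the asymptotic performance ratio, with $\cA(L)$ replaced by the
largest number of bins in an equilibrium of the respective kind.  For
large~$d$, the bounds $\PoA(d)\ge d/(5\log d)$ and $\SPoA(d)\ge\log d$
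were proved in~\cite{KMW17}.  We recover both.

\begin{theorem}\label{thm:game}
As $d\to\infty$, we have $\PoA(d)\ge(1/2-o(1))\,d/\log d$ and
$\SPoA(d)\ge(1-o(1))\log_2d$.
\end{theorem}

With a little more work, the method determines the leading constant
of~$\rho(d)$.  To our knowledge, this constant was not known.

\begin{theorem}\label{thm:sharp}
As $d\to\infty$, we have $\rho(d)=(1+o(1))\,d/\log d$.
\end{theorem}

Sections~\ref{sec:notation}--\ref{sec:lemma} contain the whole proof of
Theorem~\ref{thm:main}.  Theorems~\ref{thm:game} and~\ref{thm:sharp}
play no part in it and are proved in the appendices.

\section{Notation, special packings and the central lemma}
\label{sec:notation}

Fix $d\ge2$ and $0<\varepsilon\le d^{-2}$, and write
$[k]=\{1,\dots,k\}$.  For an integer $1\le k<d$, a \emph{cube of
type~$k$} is an open axis-parallel hypercube of side
\[
  s_k=\frac{1+\varepsilon}{k+1}.
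\]
A \emph{block of type~$k$} consists of $k^d$ cubes of type~$k$, arranged
in a $k\times\dots\times k$ grid of side~$ks_k$.

\begin{fact}\label{fact}
{\rm(i)} For every integer $k\ge1$, a bin holds at most $k^d$ items of
side greater than $1/(k+1)$.

{\rm(ii)} For $1\le k<d$ we have $ks_k<1$, so a block fits into a bin.
For $1\le\ell<k<d$ we have $\ell s_\ell+s_k<1$.
\end{fact}

\begin{proof}
(i) Each such item has in its interior one of the $k^d$ points of
$\{1/(k+1),\dots,k/(k+1)\}^d$.

(ii) After division by $1+\varepsilon$, the two left-hand sides are
$1-\frac1{k+1}$ and $1-\frac{k-\ell}{(k+1)(\ell+1)}$.  Both are at most
$1-d^{-2}\le1-\varepsilon<1/(1+\varepsilon)$.
\end{proof}

Let $\cU$ be a packing of cubes of these types into one bin, with
$\nu_k$ cubes of type~$k$.  Its \emph{weight} is
\[
  w(\cU)=\sum_k\frac{\nu_k}{k^d}.
\]
A block has weight~$1$.  The central lemma says that many blocks can
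share a bin and keep most of their weight.

\begin{lemma}[Packing lemma]\label{lem}
Let $n=\lfloor d/(2\log d)\rfloor$, so that $1\le n<d$.  For every
$K\subseteq[n]$, there is a packing~$\cU$ of cubes with types in~$K$
into one bin such that
\[
  w(\cU)\ge\Bigl(1-\frac1{4\log d}\Bigr)|K|.
\]
\end{lemma}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

We show, by the standard argument of~\cite{LL,EvS}, that every nonempty
packing~$\cU$ as in Section~\ref{sec:notation} satisfies
\begin{equation}\label{eq:reduction}
  \rho(d)\ge w(\cU).
\end{equation}
The theorem then follows from Lemma~\ref{lem} with $K=[n]$.

Let $\cA$ be an algorithm that keeps at most $M$ bins open.  Let $L_N$
list the cubes of $N$ copies of~$\cU$, sorted by type.  Then
$\opt(L_N)\le N$, and $\opt(L_N)\to\infty$ because the total volume
does.  By Fact~\ref{fact}(i), $\cA$ spreads the cubes of type~$k$ over
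at least $N\nu_k/k^d$ bins.  At most $M$ of these bins were opened
before the first such cube arrived.  Summing over the fewer than~$d$
types gives $\cA(L_N)\ge Nw(\cU)-dM$.  Letting $N\to\infty$
proves~\eqref{eq:reduction}.\qed

\section{Proof of Lemma~\ref{lem}}
\label{sec:lemma}

Choose corners $c_k\in\{0,1\}^d$, for $k\in K$, uniformly and
independently.  Place a block~$B_k$ of type~$k$ in the bin, pushed into
the corner~$c_k$.  Call a cube of~$B_k$ \emph{bad} if it meets a cube of
some~$B_\ell$ with $\ell<k$.  Of any two cubes that meet, one is bad.
Hence the cubes that are not bad form a packing~$\cU$.

Fix $k\in K$ and let $Q$ be a uniformly random cube of~$B_k$.  That is,
choose $(a_1,\dots,a_d)\in[k]^d$ uniformly and independently of the
corners, and let $Q$ be the cube that lies in the $a_i$th layer of~$B_k$
in each direction~$i$, counting from~$c_k$.  Given $\ell\in K$ with
$\ell<k$, consider the events
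\[
  E_i:\quad a_i=1\ \text{ and }\ c_k(i)\ne c_\ell(i)
  \qquad(1\le i\le d).
\]
If $E_i$ occurs, then $Q$ and $B_\ell$ lie against opposite walls of the
bin.  Their widths $s_k$ and $\ell s_\ell$ add up to less than~$1$ by
Fact~\ref{fact}(ii), so they are disjoint.  The events $E_1,\dots,E_d$
are independent, and each has probability $1/(2k)$.  Therefore
\[
  \mathbb P(Q\text{ meets }B_\ell)
  \le\Bigl(1-\frac1{2k}\Bigr)^d\le e^{-d/(2n)}\le\frac1d .
\]
The expectation of $\nu_k/k^d$ is the probability that $Q$ is not bad.
Taking a union bound over~$\ell$ and summing over~$k$, we get
\[
  \mathbb E\,w(\cU)\ \ge\ |K|-\frac1d\binom{|K|}2
  \ \ge\ \Bigl(1-\frac n{2d}\Bigr)|K|
  \ \ge\ \Bigl(1-\frac1{4\log d}\Bigr)|K|.
\]
Some choice of corners does at least as well as the average.\qed

\appendix

\section{Proof of Theorem~\ref{thm:game}}

The deduction from the packing lemma follows~\cite{KMW17}.  Take $\cU$
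from Lemma~\ref{lem}, and let $N$ be a multiple of $k^d$ for every
$k\in K$.  The cubes of $N$ copies of~$\cU$ fit into $N$ bins.  They can
also be regrouped into a packing~$\mathcal P$ with $Nw(\cU)$ bins, each
holding one block.  As $N$ can be arbitrarily large, $w(\cU)$ is a lower
bound for $\PoA(d)$ if $\mathcal P$ is a Nash equilibrium, and for
$\SPoA(d)$ if it is a strong one.

First take $K=[n]$.  A cube of type~$k$ gains nothing by moving to an
empty bin.  By Fact~\ref{fact}(i), it cannot join a block of type
$\ell\ge k$.  If it joins a block of type $\ell<k$, the occupied volume
of its new bin, in units of $s_k^d$, is
\[
  \Bigl(\frac{\ell(k+1)}{\ell+1}\Bigr)^d+1
  \le\Bigl(k-\frac1k\Bigr)^d+1\le k^d-k^{d-2}+1\le k^d .
\]
Its old bin had $k^d$ units, so it does not gain.  Thus $\mathcal P$ is
a Nash equilibrium, and the first bound follows.

Now let $K$ consist of those $k\in[n]$ for which $k+1$ is a power
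of~$2$.  Then $|K|=\lfloor\log_2(n+1)\rfloor=(1-o(1))\log_2d$.  Suppose
that a coalition moves, and let $h$ be a smallest member, of type~$k$
say.  Blocks of type $\ell>k$ contain no members and stay complete, so
by Fact~\ref{fact}(i) $h$ cannot join one.  Hence every item in the new
bin of~$h$ has type at most~$k$, and its side is an integer multiple
of~$s_k$.  Cutting these items into cubes of type~$k$ and applying
Fact~\ref{fact}(i), we see that their total volume is at most
$k^ds_k^d$.  So $h$ does not gain, and $\mathcal P$ is a strong Nash
equilibrium.\qed

\section{Proof of Theorem~\ref{thm:sharp}}

\subsection{The lower bound}

The factor $1/2$ in Theorem~\ref{thm:main} arises because the free slab
of a block has only two possible positions in each direction.  We now
allow more positions.  We first work with closed cubes of side exactly
$1/m$, and enlarge them at the end.

Fix a prime $q\ge3$, put $\delta=1/(q-1)$, and let $d$ be large.  Set
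\[
  S=(1-\delta)^2\frac d{\log d},\qquad
  G=\{m\in\mathbb Z:\ q<m\le S,\ q\nmid m\},\qquad
  d_1=\lfloor\delta d\rfloor .
\]
For $m\in G$, the \emph{$m$-intervals} are $[(j-1)/m,\,j/m]$ for
$j\in[m]$.  Each $x\in\{0,1/q,\dots,1\}$ lies in exactly one of them,
because $q$ is a prime not dividing~$m$.  Call it $J_m(x)$.  Since
$m>q$, distinct points~$x$ give distinct intervals.  For $\ell<m$
in~$G$, we claim:
\begin{quote}
$(*)$\quad If $x\in\{0,1\}$ or $\ell\equiv m\pmod q$, then $J_m(x)$ meets
no $\ell$-interval other than $J_\ell(x)$.
\end{quote}
This is clear for $x\in\{0,1\}$.  Otherwise $\ell x$ and $mx$ have the
same fractional part $\theta\in(0,1)$.  Then
$J_m(x)=[x-\theta/m,\,x+(1-\theta)/m]$ lies in the interior of
$J_\ell(x)=[x-\theta/\ell,\,x+(1-\theta)/\ell]$.

For each nonzero residue $r$ modulo~$q$, choose
$c_r\in\{0,1\}^{d_1}$.  For each $m\in G$, let $p_m\in[0,1]^d$ have
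$c_{m\bmod q}$ as its first $d_1$ coordinates, and choose each of its
other coordinates from $\{1/q,\dots,(q-1)/q\}$.  All choices are uniform
and independent.  Let $B_m$ consist of the $(m-1)^d$ cubes
$I_1\times\dots\times I_d$ in which each $I_i$ is an $m$-interval other
than $J_m(p_m(i))$.  Call a cube of~$B_m$ \emph{bad} if it meets a cube
of some $B_\ell$ with $\ell<m$.

Let $Q=I_1\times\dots\times I_d$ be a uniformly random cube of~$B_m$.
There are two cases.
\begin{itemize}
\item Fix a nonzero residue $r\not\equiv m$.  The events
$I_i=J_m(c_r(i))$, for $i\le d_1$, are independent and have probability
$1/(2(m-1))$.  By~$(*)$, any one of them makes $Q$ disjoint from
\emph{all} the $B_\ell$ with $\ell<m$ and $\ell\equiv r$.  The
probability that none occurs is at most $e^{-d_1/(2S)}$.
\item Fix $\ell\in G$ with $\ell<m$ and $\ell\equiv m$.  The events
$I_i=J_m(p_\ell(i))$, for $i>d_1$, are independent and have probability
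$(1-\delta)/(m-1)$.  By~$(*)$, any one of them makes $Q$ disjoint
from~$B_\ell$.  The probability that none occurs is at most
$e^{-(1-\delta)^2d/S}=1/d$.
\end{itemize}
So $Q$ is bad with probability at most $\eta=qe^{-d_1/(2S)}+S/d$, which
tends to~$0$ as $d\to\infty$.  Delete the bad cubes, and fix an outcome
in which the surviving fractions of the~$B_m$ add up to at least
$(1-\eta)|G|$.

It remains to enlarge the cubes of~$B_m$ to side
$s=(1+\varepsilon)/m$.  In direction~$i$, replace the $j$th $m$-interval
by $((j-1)s,\,js)$ if it lies to the left of $J_m(p_m(i))$, and by
$((j-1)s-\varepsilon,\,js-\varepsilon)$ if it lies to the right.  As
$\varepsilon\le s$, these $m-1$ intervals are disjoint and lie
in~$[0,1]$.  No endpoint has moved by more than~$\varepsilon$.  Surviving
cubes of different sizes were disjoint compact sets, finite in number,
so they remain disjoint if $\varepsilon$ is small enough.

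We obtain a packing of cubes of types $m-1$, for $m\in G$, with weight
at least $(1-\eta)|G|$.  By~\eqref{eq:reduction},
\[
  \liminf_{d\to\infty}\frac{\rho(d)}{d/\log d}
  \ge\Bigl(1-\frac1q\Bigr)\Bigl(1-\frac1{q-1}\Bigr)^2 .
\]
Letting $q\to\infty$ gives the lower bound.

\subsection{The upper bound}

The algorithm and its analysis are those of Epstein and van
Stee~\cite{EvS}.  We recall them in order to tune the parameter, which
we take to be $T=\lceil d/(\log d-2\log\log d)\rceil$.

For an item of side~$s$, let $j\ge0$ be the least integer with
$2^js>1/(2T)$.  The \emph{class} of the item is the integer $k<2T$ with
$1/(k+1)<2^js\le1/k$.  Note that $j=0$ whenever $k<T$.  Each class has
one open bin, which starts out divided into $k^d$ \emph{cells} of
level~$0$.  A cell of level~$i$ has side $2^{-i}/k$, and it can be split
into $2^d$ cells of level $i+1$.

To pack the item, take a smallest empty cell of level at most~$j$ in the
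bin of its class.  If there is none, first close that bin and open a new
one.  Split the cell, then one of its parts, and so on as needed, until
a cell of level~$j$ is available, and put the item there.

A closed bin of class $k<T$ holds $k^d$ items of side greater than
$1/(k+1)$.  By Fact~\ref{fact}(i), each such class has at most $\opt(L)$
closed bins.

Now let $k\ge T$.  Cells of level $i\ge1$ are created only when the bin
has no empty cell of that level, and one of them is used or split at
once.  So at most $2^d-1$ of them are empty.  A closed bin has no empty
cell of level~$0$, so its empty cells have total volume at most
$\sum_{i\ge1}(2^d-1)2^{-id}k^{-d}=k^{-d}$.  Its items therefore have
volume at least
\[
  (1-k^{-d})\Bigl(\frac k{k+1}\Bigr)^d
  \ge\frac12e^{-d/T}\ge\frac{(\log d)^2}{2d}.
\]
In total, the algorithm uses at most
$\bigl(T+2d/(\log d)^2\bigr)\opt(L)+2T$ bins.  Hence
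$\rho(d)\le(1+o(1))\,d/\log d$.\qed

\end{document}
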